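\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title[Compact universal spaces for Lipschitz quotients]{Compact universal spaces for Lipschitz quotients and the curve-flat index of planar arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
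Kaasik and Quilis proved that no compact metric space has all compact metric spaces as Lipschitz quotients. We show that universality already fails for convergent sequences in the real line, and we find the exact threshold: the compact spaces with covering numbers $O(\varphi(r))$ are Lipschitz quotients of a single compact space if and only if $\liminf_{r\to0}\varphi(r)/\log(1/r)<\infty$. We also characterize the hereditary families that admit a compact universal space.

In the second part we construct planar arcs of every nonzero countable curve-flat index. We deduce that for every compact metric space $M$ and every countable ordinal $\alpha$, some compact subset of $M\times\R^4$ has curve-flat quotient of order $\alpha$ isometric to $M$. These results answer the three questions posed by Kaasik and Quilis.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map $f\colon M\to N$ between metric spaces is a \emph{Lipschitz quotient} if there is $C>0$ such that
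\begin{equation}
B(f(x),r)\subset f(B(x,Cr))
\end{equation}
for all $x\in M$ and $r>0$. The space $M$ is \emph{universal} for a family $\F$ if it admits a Lipschitz quotient map onto each member of $\F$. We call $\F$ \emph{dominated} if some compact metric space is universal for it.

The systematic study of these maps began in \cite{BJLPS99}. Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS02} proved that Banach spaces containing $\ell_1$ are universal for the separable complete geodesic spaces. Recently, Kaasik and Quilis built a separable complete space that is universal for all separable complete spaces, and showed that it has no compact analogue.

\begin{theorem}[\cite{KQ26}]\label{thm:KQ}
The family of all compact metric spaces is not dominated.
\end{theorem}

Their proof uses the \emph{curve-flat index} $\alpha_{cf}$ of \cite{AGPP22}, which we recall in Section \ref{sec:prelim}. They asked in \cite[Questions 1 and 2]{KQ26} whether the compact spaces with any one of the following properties form a dominated family: finite Nagata dimension, the doubling property, bi-Lipschitz embeddability into a Euclidean space or into $\R$, pure $1$-unrectifiability, or curve-flat index below a given countable ordinal. Our first result gives a negative answer in every case, since a countable compact subset of $\R$ has index $0$ and all the other listed properties.

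\begin{thmx}\label{thm:A}
There is a family of continuum many subsets of $\R$, each consisting of a convergent sequence and its limit, such that every separable locally compact metric space has at most countably many of them as Lipschitz quotients.
\end{thmx}

The countable exception is unavoidable, because every countable family of compact spaces is dominated (Lemma \ref{lem:product}). We also show that a space universal for all compact subsets of $\R$ cannot contain a single totally bounded ball (Proposition \ref{prop:generic}).

\medskip

How small must the members of a family be for it to be dominated? Let $\cov(N,r)$ be the least cardinality of an $r$-dense subset of $N$. An $L$-Lipschitz image $N$ of $M$ satisfies $\cov(N,Lr)\leq\cov(M,r)$, so some control of the covering numbers is needed; this gives another proof of Theorem \ref{thm:KQ}. Our main result says exactly how much control is enough.

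\begin{thmx}\label{thm:B}
Let $\varphi\colon(0,1)\to[1,\infty)$ be any function, and let $\mathcal E_\varphi$ be the family of compact metric spaces $N$ with $\cov(N,r)=O(\varphi(r))$ as $r\to0$. Then $\mathcal E_\varphi$ is dominated if and only if
\begin{equation}\label{eq:threshold}
\liminf_{r\to0}\frac{\varphi(r)}{\log(1/r)}<\infty.
\end{equation}
If \eqref{eq:threshold} fails, the family in Theorem \ref{thm:A} can be chosen inside $\mathcal E_\varphi$.
\end{thmx}

In particular, the compact subsets of $\R$ of box dimension $0$ are not dominated. For the Assouad dimension the threshold is $1$ (Corollary \ref{cor:assouad}).

The positive results come from a criterion modelled on Gromov's precompactness theorem \cite[Theorem 7.4.15]{BBI01}. Roughly, a family is \emph{finitely approximable} if, for every accuracy, its members are Gromov--Hausdorff close to finitely many finite spaces, through correspondences along which each move can be imitated at a proportional cost (Definition \ref{def:link}). A family is \emph{hereditary} if it contains the nonempty closed subsets of its members. All the classes mentioned above are hereditary.

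\begin{thmx}\label{thm:C}
A hereditary family of compact metric spaces is dominated if and only if it is a countable union of finitely approximable families. The condition is sufficient for arbitrary families.
\end{thmx}

\medskip

These three theorems do not use the curve-flat index, but the remaining problems in \cite{KQ26} concern the index itself. The second half of their Question 1 asks whether compact spaces that are doubling, Euclidean or of finite Nagata dimension can have arbitrarily high countable index. Their Question 3 asks whether the index of subsets of $\R^n$ has a countable bound depending on $n$; for $n=1$ it is at most $1$. We show that there is no such bound already in the plane.

\begin{thmx}\label{thm:D}
For every countable ordinal $\alpha\geq1$ there is a Jordan arc $G_\alpha\subset\R^2$ with $\alpha_{cf}(G_\alpha)=\alpha$. These arcs have $\sigma$-finite $\mathcal H^1$-measure and are of bounded turning with an absolute constant.
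\end{thmx}

The successor step is a planar version of the idea behind the space of index $2$ in \cite[Example 5.25]{AGPP22}, whose authors expected that it could be iterated. The scheme of attaching threads of lower index to a purely $1$-unrectifiable frame is taken from \cite{KQ26}.

Finally, it was asked in \cite[Remark 6.9]{Flo+24} whether every compact metric space is the curve-flat quotient of a compact space. The main technical theorem of \cite{KQ26} achieves this for quotients of every countable order, up to distortion $1+\eps$. We remove the distortion, and we keep subsets of Euclidean spaces Euclidean.

\begin{thmx}\label{thm:E}
For every compact metric space $M$ and every countable ordinal $\alpha$ there is a compact set $N\subset M\times\R^4$ such that $N^\alpha_{cf}$ is isometric to $M$ and $\alpha_{cf}(N)=\alpha+\alpha_{cf}(M)$.
\end{thmx}

Section \ref{sec:prelim} collects notation and elementary facts. We prove Theorem \ref{thm:A} in Section \ref{sec:sequences} and Theorem \ref{thm:C} in Section \ref{sec:criterion}, and we combine them in Section \ref{sec:thresholds} to obtain Theorem \ref{thm:B}. Sections \ref{sec:arcs} and \ref{sec:exact}, which are independent of the previous three, contain Theorems \ref{thm:D} and \ref{thm:E}. We end with two open problems.

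\section{Preliminaries}\label{sec:prelim}

Metric spaces are nonempty, balls are closed and have positive radius, and $\lambda$ is the Lebesgue measure. A \emph{$\delta$-chain} is a finite sequence whose consecutive terms are at distance at most $\delta$. The \emph{$\delta$-components} of a space are the classes of points that can be joined by $\delta$-chains. A compact space has finitely many $\delta$-components, and they are compact.

\subsection{Lipschitz quotients}

For $C\geq1$, we say that $f\colon M\to N$ is a \emph{quotient with constant $C$} if it is $C$-Lipschitz and for all $p\in M$ and $y\in N$ there is $q\in M$ with
\begin{equation}\label{eq:lift}
f(q)=y\qquad\text{and}\qquad d(p,q)\leq C\,d(f(p),y).
\end{equation}
A map is a Lipschitz quotient exactly when it is a quotient with some integer constant, and constants multiply under composition. By iterating \eqref{eq:lift}, every finite sequence in $N$ starting at $f(p)$ \emph{lifts} to a sequence in $M$ starting at $p$, with steps at most $C$ times as long. Such liftings are also the starting point in \cite{KMM06} and \cite{KQ26}.

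\begin{lemma}\label{lem:product}
If $(M_n)_n$ are compact spaces with diameters tending to $0$, then $\prod_nM_n$ is compact for the supremum metric, and the coordinate projections are quotients with constant $1$. Consequently, a countable union of dominated families is dominated.
\end{lemma}

\begin{proof}
The metric induces the product topology, and \eqref{eq:lift} is obtained by changing one coordinate. For the last assertion, rescale the universal spaces and take their product.
\end{proof}

\subsection{Curve-flat functions}

Let $(M,d)$ be a pseudometric space. A Lipschitz function $g\colon M\to\R$ is \emph{curve-flat} if $\lambda(g(\gamma(K)))=0$ for every compact $K\subset\R$ and every Lipschitz map $\gamma\colon K\to M$. By the area formula, it suffices that $(g\circ\gamma)'=0$ almost everywhere on $K$ for all such $\gamma$. Put
\begin{equation}\label{eq:dcf}
d_{cf}(x,y)=\sup\{|g(x)-g(y)|\colon g\text{ is $1$-Lipschitz and curve-flat}\}.
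\end{equation}
By \cite[Proposition 5.22]{AGPP22}, this is the curve-flat pseudometric used in \cite{KQ26}. Define $d^0=d$, $d^{\beta+1}=(d^\beta)_{cf}$, and $d^\alpha=\inf_{\beta<\alpha}d^\beta$ for limit ordinals $\alpha$. We write $d_M^\alpha$ to specify the space. The \emph{curve-flat quotient of order $\alpha$} is the metric space $M^\alpha_{cf}=M/d^\alpha$. The \emph{curve-flat index} $\alpha_{cf}(M)$ is the least $\alpha$ with $d^{\alpha+1}=d^\alpha$, or equivalently the least $\alpha$ for which $M^\alpha_{cf}$ is purely $1$-unrectifiable.

\begin{lemma}\label{lem:cf}
Let $\beta$ be an ordinal.
\begin{enumerate}[label=(\alph*)]
\item An $L$-Lipschitz map $f\colon M\to N$ is $L$-Lipschitz from $d_M^\beta$ to $d_N^\beta$.
\item Let $M$ be a countable union of compact sets $A_n$. If $g$ is Lipschitz on $(M,d_M^\beta)$ and curve-flat on each $(A_n,d_M^\beta)$, then it is curve-flat on $(M,d^\beta_M)$.
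\item On a space bi-Lipschitz equivalent to an ultrametric space, every Lipschitz function is curve-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction, since $g\circ f$ is curve-flat whenever $g$ is.

For (b), let $\gamma\colon K\to(M,d^\beta_M)$ be Lipschitz. The compact sets $K_n=\{t\in K\colon d_M^\beta(\gamma(t),A_n)=0\}$ cover $K$. For $t\in K_n$ we can replace $\gamma(t)$ by a point of $A_n$ at distance zero from it. Hence each $g(\gamma(K_n))$ is null.

For (c), let $\gamma$ be a Lipschitz map from $K$ into an ultrametric space, and let $t$ be a density point of $K$. As $s\to t$ in $K$, the points $s$ and $t$ are joined in $K$ by a chain with steps $o(|s-t|)$. The ultrametric inequality gives $d(\gamma(s),\gamma(t))=o(|s-t|)$.
\end{proof}

\section{Failure of universality in the real line}\label{sec:sequences}

Fix a nondecreasing sequence of integers $n_k\geq2$ tending to infinity, and let $\Sigma=\{2,4,8,\dots\}$. For $A\subset\Sigma$ and $k\geq1$ define
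\begin{equation}
h_k=\frac{2^{-k}}{n_k^3},\qquad
w_k^A=\begin{cases}2^{-k}/n_k,&k\in A,\\ 2^{-k}/n_k^2,&k\notin A,\end{cases}
\qquad B_k^A=h_k\mathbb Z\cap[2^{-k}+w_k^A,\,2^{-k+1}].
\end{equation}
The \emph{block} $B_k^A$ contains both endpoints of this interval and has at most $n_k^3$ points. The sets
\begin{equation}
X_A=\{0\}\cup\bigcup_{k\geq1}\big(B_k^A\cup(-B_k^A)\big),\qquad A\subset\Sigma,
\end{equation}
are distinct, and each is a null sequence together with its limit. We call the interval $(2^{-k},2^{-k}+w_k^A)$, which misses $X_A$, the \emph{$k$-th gate} of $X_A$.

If $X_A$ and $X_{A'}$ are quotients of the same space, a walk in $X_A$ induces a walk in $X_{A'}$ with comparable steps. The gates are designed so that an induced walk which is held up at one gate never catches up. This leads to Theorem \ref{thm:A}.

\begin{theorem}\label{thm:sequences}
Let $M$ be a separable locally compact metric space. Then $X_A$ is a Lipschitz quotient of $M$ for at most countably many $A\subset\Sigma$.
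\end{theorem}

\begin{proof}
Suppose that there are Lipschitz quotients $f_A\colon M\to X_A$ for uncountably many $A$.

\smallskip\noindent\textbf{Part 1: Two nearby quotient maps.}
The space $M$ is covered by countably many balls $B(z,r)$ with $B(z,2r)$ compact. Passing to an uncountable subfamily, we may assume that all $f_A$ have the same constant $C$, and that each has a zero in one fixed ball $B(z,r)$ of this kind. Choose $m$ with
\begin{equation}\label{eq:m}
n_m>2C^2,\qquad 2^m>C^2,\qquad C2^{-m+1}\leq r.
\end{equation}
The space of continuous functions on $B(z,2r)$ is separable. Hence the subfamily contains sets $A\neq A'$ that agree on $[1,m)$ and whose maps $f=f_A$ and $f'=f_{A'}$ satisfy
\begin{equation}\label{eq:close}
|f-f'|<2^{-m}\quad\text{on }B(z,2r).
\end{equation}
Exchanging $A$ and $A'$ if necessary, pick $k\in A'\setminus A$; then $k\geq m$. Let $p\in B(z,r)$ be a zero of $f$. Both target sets are symmetric, so after possibly changing the signs of both maps we may assume that $f'(p)\leq0$.

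\smallskip\noindent\textbf{Part 2: The induced walk.}
Put $t_0=0$, choose $t_1\in X_A$ with $0<t_1\leq2^{-k}/n_k^2$, and let $t_1<\dots<t_l=2^{-m+1}$ be all the points of $X_A\cap[t_1,2^{-m+1}]$. Lift $(t_i)_i$ through $f$ to a sequence $p=p_0,\dots,p_l$. By \eqref{eq:m}, it stays in $B(z,2r)$. The points $g(t_i):=f'(p_i)$ belong to $X_{A'}$ and satisfy
\begin{equation}
g(0)\leq0,\qquad |g(t_i)-g(t_{i-1})|\leq C^2(t_i-t_{i-1}).
\end{equation}
Since they avoid the gates of $X_{A'}$, for every $j$ we have
\begin{equation}\label{eq:blocked}
g(t_{i-1})\leq2^{-j}\ \text{ and }\ C^2(t_i-t_{i-1})<w_j^{A'}\quad\Longrightarrow\quad g(t_i)\leq2^{-j}.
\end{equation}

We prove, successively for $j=k,k-1,\dots,m$, that
\begin{equation}\label{eq:late}
g(2^{-j}+w_j^A)\leq2^{-j}\qquad\text{and}\qquad g(2^{-j+1})\leq2^{-j}.
\end{equation}
The first inequality implies the second by \eqref{eq:blocked}, because the steps inside $B_j^A$ equal $h_j$ and $C^2h_j<2^{-j}/n_j^2\leq w_j^{A'}$.

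Consider $j=k$. We have $k\notin A$, and every element of $A$ larger than $k$ is at least $2k$. So all steps from $0$ up to $2^{-k}+w_k^A$ have length at most
\begin{equation}
\max\Big\{\frac{2^{-k}}{n_k^2},\frac{2^{-2k}}{n_k}\Big\}<\frac{2^{-k}}{C^2n_k}=\frac{w_k^{A'}}{C^2}.
\end{equation}
Now \eqref{eq:blocked} gives the first inequality. Next, if \eqref{eq:late} holds for some $j>m$, then
\begin{equation}
g(2^{-j+1}+w_{j-1}^A)\leq2^{-j}+C^2\,\frac{2^{-j+1}}{n_{j-1}}\leq2^{-j+1},
\end{equation}
which is the first inequality for $j-1$. This completes the induction.

For $j=m$ we obtain $f'(p_l)\leq2^{-m}$, whereas $f(p_l)=2^{-m+1}$. This contradicts \eqref{eq:close}.
\end{proof}

If all compact subsets of the line are allowed as targets, one totally bounded ball in the domain is already an obstruction.

\begin{proposition}\label{prop:generic}
Suppose that a metric space $M$ contains a totally bounded ball. Then the compact subsets of $[0,1]$ that are Lipschitz quotients of $M$ form a meagre set for the Hausdorff metric. In particular, no complete $\sigma$-compact space is universal for the compact subsets of $\R$.
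\end{proposition}

\begin{proof}
Let $B(p,r)$ be totally bounded. Suppose that, for some $C$, the quotients of $M$ with constant $C$ are dense in a nonempty open set $U$ of the hyperspace. Choose $K_0\in U$ that is a finite union of nondegenerate intervals, and $\ell\in(0,r/(3C)]$ such that these intervals have length at least $8\ell$.

The compact sets containing no interval of length $\ell$ form a dense open set. For each such $K$, compactness gives $\delta(K)>0$ such that every subinterval of $[0,1]$ of length $\ell$ contains an interval of length $\delta(K)$ missing $K$. We can therefore choose such sets $K_n$, with quotients $f_n\colon M\to K_n$ with constant $C$, whose Hausdorff distances $\eta_n$ to $K_0$ satisfy $3\eta_n\leq\ell$ and $3C^2\eta_n<\delta(K_i)$ for $1\leq i<n$.

The point $f_n(p)$ is within $\eta_n$ of an interval of $K_0$. Moving towards the farther end of that interval, we find a monotone $3\eta_n$-chain in $K_n$ that starts at $f_n(p)$ and has total length between $2\ell$ and $3\ell$. Its lift from $p$ stays in $B(p,r)$. For $i<n$, the image of the lift under $f_i$ has steps smaller than $\delta(K_i)$, so its endpoints are less than $\ell$ apart. Hence $\sup_{B(p,r)}|f_n-f_i|\geq\ell/2$, contradicting the Arzel\`a--Ascoli theorem.

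The last assertion follows from Baire's theorem, applied to $M$ and to the hyperspace.
\end{proof}

\section{Universality for hereditary families}\label{sec:criterion}

In this section we prove Theorem \ref{thm:C}. The following notion is a Gromov--Hausdorff correspondence with an additional back-and-forth condition, as in a bisimulation.

\begin{definition}[Links and finite approximability]\label{def:link}
Let $C\geq1$ and $\eps>0$. A \emph{$(C,\eps)$-link} between metric spaces $N$ and $N'$ is a nonempty set $R\subset N\times N'$ such that:
\begin{enumerate}[label=(L.\arabic*)]
\item\label{L1} $|d(x,y)-d(x',y')|\leq\eps$ for all $(x,x'),(y,y')\in R$;
\item\label{L2} for all $(x,x')\in R$ and $y\in N$ there is $y'\in N'$ with $(y,y')\in R$ and $d(x',y')\leq Cd(x,y)$, and the same holds with the roles of $N$ and $N'$ exchanged.
\end{enumerate}
A family $\F$ of compact metric spaces is \emph{finitely approximable} if there is $C$ with the following property: for every $\eps>0$ there is a finite set $\mathcal W$ of finite metric spaces such that each $N\in\F$ has a $(C,\eps)$-link with a member of $\mathcal W$.
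\end{definition}

A link projects onto both spaces. The composition of a $(C,\eps)$-link and a $(C',\eps')$-link is a $(CC',\eps+\eps')$-link.

\subsection{Construction of universal spaces}

We arrange the finite approximations of all members of a family in a tree. Composing many links could make the constants blow up. The point of the proof is that, for any given move, only a bounded number of levels contribute a multiplicative loss.

\begin{proposition}\label{prop:sufficient}
Every finitely approximable family $\F$ is dominated.
\end{proposition}

\begin{proof}
Let $C$ be as in Definition \ref{def:link}.

\smallskip\noindent\textbf{Part 1: The space.}
The diameters of the members of $\F$ are bounded. Let $\eps_0$ exceed all of them, and let $\mathcal W_0$ consist of a one-point space. Given $\eps_k$ and $\mathcal W_k$, let $\delta_k\in(0,\eps_k]$ be a lower bound for the positive distances in members of $\mathcal W_k$. Put
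\begin{equation}\label{eq:eps}
\eps_{k+1}=\frac{\delta_k}{10C^4},
\end{equation}
and let $\mathcal W_{k+1}$ be given by the definition for $\eps_{k+1}$. Note that $\sum_{j\geq k}2\eps_j\leq3\eps_k$.

For each $N\in\F$ and $k\geq0$, fix $W_k\in\mathcal W_k$ and a $(C,\eps_k)$-link $R_k\subset N\times W_k$. Then
\begin{equation}
Q_k=\{(v,w)\colon (x,v)\in R_k\text{ and }(x,w)\in R_{k+1}\text{ for some }x\in N\}
\end{equation}
is a $(C^2,2\eps_k)$-link between $W_k$ and $W_{k+1}$. Let $\mathcal T$ be the tree, ordered by extension, whose nodes of level $k$ are the sequences $t=(W_0,Q_0,\dots,Q_{k-1},W_k)$ arising from members of $\F$. Each level is finite. Write $W_t$ and $Q_t$ for the last space and the last link in $t$, and define
\begin{equation}
M=\Big\{z\in\prod_{t\in\mathcal T}W_t\colon (z_t,z_u)\in Q_u\text{ whenever $u$ is a child of $t$}\Big\},
\end{equation}
with $d(z,z')=\sup_td(z_t,z'_t)$. Choosing coordinates level by level shows that $M$ is nonempty. If $u$ is a child of a node $t$ of level $k$, then \ref{L1} gives
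\begin{equation}\label{eq:child}
d(z_u,z'_u)\leq d(z_t,z'_t)+2\eps_k.
\end{equation}
So two points that agree up to level $k$ are at distance at most $3\eps_k$. Since $M$ is compact in the product topology, it is a compact metric space.

\smallskip\noindent\textbf{Part 2: The maps.}
Fix $N\in\F$, let $(t_k)_k$ be its branch in $\mathcal T$, and write $z_k=z_{t_k}$. For $z\in M$ choose $x_k\in N$ with $(x_k,z_k)\in R_k$. Some point of $N$ is related to both $z_k$ and $z_{k+1}$, so \ref{L1} gives $d(x_k,x_{k+1})\leq\eps_k+\eps_{k+1}$. Thus $f(z)=\lim_kx_k$ exists and $d(x_k,f(z))\leq3\eps_k$. By \ref{L1}, the limit is independent of the choices, and
\begin{equation}
d(f(z),f(z'))=\lim_kd(z_k,z'_k)\leq d(z,z').
\end{equation}

\smallskip\noindent\textbf{Part 3: Lifting.}
Let $z\in M$ and $y\in N$ with $s=d(f(z),y)>0$, and choose $k$ with $\eps_{k+1}\leq s<\eps_k$. We construct $z'\in M$ close to $z$ with $f(z')=y$.

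For $j>k$ choose $z'_j$ with $(y,z'_j)\in R_j$. Then $(z'_j,z'_{j+1})\in Q_j$ and
\begin{equation}
d(z_j,z'_j)\leq d(x_j,y)+\eps_j\leq s+4\eps_j\leq5s.
\end{equation}
By \ref{L2} there is $z'_k$ with $(z'_k,z'_{k+1})\in Q_k$ and $d(z_k,z'_k)\leq5C^2s$. If $k\geq1$, another application of \ref{L2} gives $v$ with $(v,z'_k)\in Q_{k-1}$ and
\begin{equation}
d(v,z_{k-1})\leq5C^4s<\delta_{k-1},
\end{equation}
by \eqref{eq:eps}. Hence $v=z_{k-1}$, and we may put $z'_t=z_t$ at every node outside the subtree rooted at $t_k$.

The remaining nodes are descendants of $t_k$ off the branch. Define their coordinates level by level, applying \ref{L2} to the link with the parent. Those of level $k+1$ move by at most $5C^4s$. By \eqref{eq:child}, all further levels together add at most $3\eps_{k+1}\leq3s$. We obtain $z'\in M$ with $f(z')=y$ and $d(z,z')\leq8C^4s$.
\end{proof}

\subsection{Necessity of the condition}

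For a compact space $P$ and $C\geq1$, let $\F(P,C)$ be the family of compact spaces $N$ that are Hausdorff limits of finite subsets $V_n\subset N$, each of which is a quotient of $P$ with constant $C$.

\begin{lemma}\label{lem:FPC}
The family $\F(P,C)$ is finitely approximable, and its members are totally disconnected.
\end{lemma}

\begin{proof}
For a map $f$ on $P$ write $\rho_f(a,b)=d(f(a),f(b))$. Let $\mathcal Q$ be the set of all $\rho_f$, where $f$ is a quotient with constant $C$ onto a finite space. By the Arzel\`a--Ascoli theorem, $\mathcal Q$ is totally bounded for the uniform norm. Given $\eps>0$, choose finitely many such maps $g_i\colon P\to W_i$ so that the functions $\rho_{g_i}$ are $\eps$-dense in $\overline{\mathcal Q}$.

Let $N\in\F(P,C)$, with quotients $f_n\colon P\to V_n$. A subsequence converges uniformly to a map $f\colon P\to N$. Since $P$ is compact and $V_n\to N$, condition \eqref{eq:lift} passes to the limit, so $f$ is a quotient with constant $C$. Also $\rho_f\in\overline{\mathcal Q}$, so $\|\rho_f-\rho_{g_i}\|_\infty\leq\eps$ for some $i$. Then $\{(f(a),g_i(a))\colon a\in P\}$ is a $(C^2,\eps)$-link between $N$ and $W_i$: to verify \ref{L2}, lift through one map and apply the other.

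If $\delta$ is small compared with the positive distances in $W_i$, then by \ref{L2} all points of a $\delta$-chain in $N$ are related to a common point of $W_i$. By \ref{L1}, connected subsets of $N$ therefore have diameter at most $\eps$, which was arbitrary.
\end{proof}

The definition of a universal space does not ask for uniform constants. The next lemma recovers them locally.

\begin{lemma}[Uniform boundedness]\label{lem:UB}
For every compact space $M$ there is a compact space $P$ with $\diam P\leq1$ and the following property. Suppose that every nonempty closed subset of a compact space $N$ is a Lipschitz quotient of $M$. Then for every $x\in N$ there is $k\in\N$ such that every finite set $V$ with $x\in V\subset B(x,1/k)$ is a quotient of $P$ with constant $k$.
\end{lemma}

\begin{proof}
Let $P$ be the product, as in Lemma \ref{lem:product}, of the spaces $(Z,\min\{d,2^{-j}\})$, where $j\geq1$ and $Z$ ranges over the finitely many $2^{-j}$-components of $M$.

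Suppose that the conclusion fails at $x$. We can then choose integers $k_1<k_2<\cdots$ and finite sets $x\in V_n\subset B(x,r_n)$, where $r_n=1/k_n$, such that $V_n$ is not a quotient of $P$ with constant $k_n$. In particular $V_n\neq\{x\}$. Writing $\sigma_n\leq r_n$ for the least positive distance in $V_n$, we can arrange that
\begin{equation}\label{eq:lacunary}
r_n\leq\frac{\sigma_{n-1}}{8n}\qquad(n\geq2).
\end{equation}
The set $K=\bigcup_nV_n$ is closed, so there is a quotient $f\colon M\to K$ with some constant $C$. Fix $n\geq4C^2$, and choose $j\geq1$ with $2Cr_n\leq2^{-j}<4Cr_n$. The set $K_n=\bigcup_{i\geq n}V_i$ satisfies $\diam K_n\leq2r_n$ and
\begin{equation}\label{eq:isolated}
\dist(K_n,K\setminus K_n)\geq\sigma_{n-1}/2\geq4C^2r_n>C2^{-j}.
\end{equation}

Let $Z$ be a $2^{-j}$-component of $M$ meeting $f^{-1}(x)$. By \eqref{eq:isolated}, $f(Z)\subset K_n$. A step inside $K_n$ lifts to a step of length at most $2Cr_n\leq2^{-j}$, which does not leave $Z$. Since also $\diam K_n\leq2^{-j}$, the map $f\colon(Z,\min\{d,2^{-j}\})\to K_n$ is a quotient with constant $C$.

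By \eqref{eq:lacunary}, $\frac12d(x,v)\leq d(a,v)\leq2d(x,v)$ for $a\in K_{n+1}$ and $v\in V_n\setminus\{x\}$. So collapsing $K_{n+1}$ to $x$ is a quotient $K_n\to V_n$ with constant $2$. Hence $V_n$ is a quotient of $P$ with constant $2C\leq k_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Sufficiency follows from Proposition \ref{prop:sufficient} and Lemma \ref{lem:product}.

Conversely, let $M$ be compact and universal for a hereditary family $\F$, and take $P$ from Lemma \ref{lem:UB}. Let $P_m=P\times\{1,\dots,m\}$ carry the maximum metric, where distinct indices are at distance $1$. By Lemma \ref{lem:FPC}, it suffices to show that $\F\subset\bigcup_{m,C\in\N}\F(P_m,C)$.

Let $N\in\F$. For $x\in N$, let $k_x$ be given by Lemma \ref{lem:UB}. The ball $B(x,1/k_x)$ belongs to $\F(P,k_x)$, so it is totally disconnected. Hence $x$ has arbitrarily small clopen neighborhoods in $N$. By compactness, there are distinct points $x_1,\dots,x_m$ and clopen sets $U_i$ covering $N$, with $x_i\in U_i\subset B(x_i,1/k_{x_i})$. We may assume that the $U_i$ are disjoint: first reserve disjoint small clopen neighborhoods for the points $x_i$, and then assign each remaining point to the first set that contains it. Let $\eta>0$ be a lower bound for the distances between different sets $U_i$, and put $k=\max_ik_{x_i}$.

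Let $V\subset N$ be any finite set containing $x_1,\dots,x_m$. There are quotients $f_i\colon P\to V\cap U_i$ with constant $k$. Since $\diam P_m\leq1$, the map $(a,i)\mapsto f_i(a)$ is a quotient $P_m\to V$ with constant $\max\{k,\diam N,1/\eta\}$. This constant does not depend on $V$, which finishes the proof.
\end{proof}

\section{Sharp thresholds}\label{sec:thresholds}

We obtain links from partitions whose pieces are well separated relative to their size.

\begin{lemma}\label{lem:partition}
Let $\F$ be a family of compact spaces with bounded diameters, and let $c>0$. Suppose that for every $\eps>0$ there are $n\in\N$ and $\delta>0$ with the following property: for each $N\in\F$ there are $r\in[\delta,\eps]$ and a partition of $N$ into at most $n$ sets, with diameters at most $r$ and mutual distances at least $cr$. Then $\F$ is finitely approximable.
\end{lemma}

\begin{proof}
Let $W$ consist of one point from each piece, with the metric $d_W=\delta\lceil d/\delta\rceil$. For a given $\eps$, only finitely many spaces $W$ occur up to isometry. Let $\pi\colon N\to W$ send each point to the representative of its piece. Then
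\begin{equation}
|d(x,y)-d_W(\pi(x),\pi(y))|\leq2r+\delta\leq3r.
\end{equation}
If $\pi(x)\neq\pi(y)$, both distances are at least $cr$, so each is at most $1+3/c$ times the other. Hence the graph of $\pi$ is a $(1+3/c,3\eps)$-link.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume \eqref{eq:threshold}, and choose $s_j\to0$ with $\varphi(s_j)=O(\log(1/s_j))$. For $K\in\N$, let $\F_K$ be the family of compact spaces $N$ such that
\begin{equation}
\diam N\leq K\qquad\text{and}\qquad\cov(N,s_j)\leq K\log(1/s_j)\quad\text{for all }j.
\end{equation}
These families cover $\mathcal E_\varphi$. By Theorem \ref{thm:C}, it is enough to check that Lemma \ref{lem:partition} applies to each $\F_K$.

Given $\eps>0$, fix $s=s_j\leq1/16$ with $5Ks^{1/4}\leq\eps$. Let $N\in\F_K$, and let $V\subset N$ be $s$-dense with $|V|\leq K\log(1/s)$. Take a spanning tree of $V$ of minimal total length, and let $\Lambda(t)$ be the total length of those edges that have length at most $t$. Each edge contributes $1$ to $\int_0^\infty\Lambda(t)t^{-2}\,dt$. Therefore
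\begin{equation}
\int_{s^{1/2}}^{s^{1/4}}\frac{\Lambda(t)}{t}\,\frac{dt}{t}<K\log(1/s)=4K\int_{s^{1/2}}^{s^{1/4}}\frac{dt}{t},
\end{equation}
and so $\Lambda(t)\leq4Kt$ for some $t\in[s^{1/2},s^{1/4}]$.

Delete the edges longer than $t$. The resulting components have diameter at most $4Kt$. Their mutual distances exceed $t$, since otherwise a deleted edge could be replaced by a shorter one in the spanning tree. Assign each point of $N$ to the component of a nearest point of $V$. As $s\leq t/4$, the resulting pieces have diameters at most $5Kt$ and mutual distances at least $t/2$. Thus Lemma \ref{lem:partition} applies with $r=5Kt$, $\delta=s^{1/2}$, $n=\lceil K\log(1/s)\rceil$ and $c=1/(10K)$.

Now assume that \eqref{eq:threshold} fails. Then the sequence
\begin{equation}
\psi_k=\inf\Big\{\frac{\varphi(r)}{\log(1/r)}\colon 0<r<2^{-k+1}\Big\}
\end{equation}
is nondecreasing and tends to infinity. Build the sets $X_A$ of Section \ref{sec:sequences} with $n_k=\max\{2,\lfloor\psi_k^{1/3}\rfloor\}$. If $2^{-k}\leq r<2^{-k+1}$, the origin together with the blocks $\pm B_1^A,\dots,\pm B_k^A$ is $r$-dense in $X_A$. For large $k$ this gives
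\begin{equation}
\cov(X_A,r)\leq3kn_k^3\leq\frac{3k\,\varphi(r)}{\log(1/r)}=O(\varphi(r)).
\end{equation}
So every $X_A$ belongs to $\mathcal E_\varphi$, and Theorem \ref{thm:sequences} applies.
\end{proof}

Recall that a space is \emph{uniformly disconnected} if there is $c>0$ such that its $cr$-components have diameter at most $r$ for every $r>0$. See \cite{Hei01} for doubling spaces and the Assouad dimension.

\begin{corollary}\label{cor:assouad}
The compact, doubling, uniformly disconnected spaces form a dominated family. In particular, so do the compact spaces of Assouad dimension less than $1$, while those of Assouad dimension at most $1$ do not.
\end{corollary}

\begin{proof}
Consider the spaces whose diameter and doubling constant are at most $K$, and which are uniformly disconnected with $c=1/K$. The number of their $c\eps$-components is bounded in terms of $K$ and $\eps$, so Lemma \ref{lem:partition} applies with $r=\delta=\eps$. Theorem \ref{thm:C} gives the first assertion.

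It is well known that Assouad dimension less than $1$ implies uniform disconnectedness. Indeed, for $c\leq1/2$, a $cr$-component of diameter greater than $r$ provides at least $1/(4c)$ points that are $cr$-separated and lie in a ball of radius $r$. The dimension bound rules this out for small $c$. The last assertion follows from Theorem \ref{thm:A}.
\end{proof}

\section{Planar arcs of high curve-flat index}\label{sec:arcs}

\subsection{A class of curves}

Identify $\R^2$ with $\mathbb C$, and consider the rhombus
\begin{equation}
\Delta=\{x+iy\colon 2|y|\leq\min\{x,1-x\}\},
\end{equation}
which has diameter $1$. Let $8v_0,\dots,8v_{16}$ be the vertices of the self-avoiding lattice path
\begin{gather*}
(0,0),(1,0),(2,0),(2,1),(3,1),(3,0),(3,-1),(4,-1),(4,0),\\
(4,1),(5,1),(5,0),(5,-1),(6,-1),(6,0),(7,0),(8,0).
\end{gather*}
For $1\leq j\leq16$, the map $S_j(z)=v_{j-1}+(v_j-v_{j-1})z$ is a similarity of ratio $1/8$. Checking the four vertices of $\Delta_j=S_j(\Delta)$ shows that $\Delta_j\subset\Delta$.

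Apart from the points $v_{j-1}$ and $v_j$, the rhombus $\Delta_j$ lies in the interior of the square with diagonal $[v_{j-1},v_j]$. These squares have disjoint interiors. So non-consecutive rhombi are disjoint, and consecutive ones are convex polygons meeting only at a vertex. We can therefore fix $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:kappa}
\begin{aligned}
&\dist(\Delta_i,\Delta_j)\geq\kappa&&\text{if }|i-j|\geq2,\\
&\dist(0,\Delta_{j+1})\geq\kappa,\quad\dist(1,\Delta_j)\geq\kappa&&\text{if }1\leq j\leq15,\\
&|p-q|\geq\kappa(|p-v_j|+|q-v_j|)&&\text{if }p\in\Delta_j,\ q\in\Delta_{j+1}.
\end{aligned}
\end{equation}

Let $\mathcal A$ be the set of continuous curves $\gamma\colon[0,1]\to\Delta$ from $0$ to $1$ such that, for $s\leq t$,
\begin{gather}
\diam\gamma([0,t])\leq\kappa^{-1}|\gamma(t)|,\qquad\diam\gamma([t,1])\leq\kappa^{-1}|1-\gamma(t)|,\label{eq:ends}\\
\diam\gamma([s,t])\leq\kappa^{-2}|\gamma(s)-\gamma(t)|.\label{eq:turning}
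\end{gather}
Condition \eqref{eq:turning} is the \emph{bounded turning} property. The set $\mathcal A$ is closed under uniform limits and contains the segment $t\mapsto t$. For $\gamma_1,\dots,\gamma_{16}\in\mathcal A$ define the concatenation
\begin{equation}
[\gamma_1,\dots,\gamma_{16}](t)=S_j(\gamma_j(16t-j+1)),\qquad\tfrac{j-1}{16}\leq t\leq\tfrac{j}{16}.
\end{equation}
This operation contracts uniform distances by the factor $1/8$.

\begin{lemma}\label{lem:curves}
The set $\mathcal A$ is closed under concatenation. A curve in $\mathcal A$ that is constant on no nondegenerate interval is injective, and its image has a $\kappa^{-2}$-Lipschitz retraction onto each subarc. This retraction sends the points before and after the subarc to its first and last point, respectively.
\end{lemma}

\begin{proof}
For a concatenation, the first inequality in \eqref{eq:ends} follows by scaling if $t\leq1/16$, and from \eqref{eq:kappa} and $\diam\Delta=1$ otherwise. The second is symmetric. Inequality \eqref{eq:turning} follows by scaling for points in the same piece, and from the first line of \eqref{eq:kappa} for non-consecutive pieces. If $p$ and $q$ lie in the pieces $j$ and $j+1$, then by \eqref{eq:ends} the part of the curve between them has diameter at most $\kappa^{-1}(|p-v_j|+|q-v_j|)\leq\kappa^{-2}|p-q|$.

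The remaining assertions follow from \eqref{eq:turning}. For the retraction, note that the images of two points either coincide or both lie on the subarc between those points.
\end{proof}

\subsection{Main construction}

An \emph{arc of order $\alpha$} is the image $G$ of an injective curve in $\mathcal A$ such that
\begin{equation}
d_G^\alpha\equiv0\qquad\text{and}\qquad d_G^\beta(0,1)>0\quad\text{for all }\beta<\alpha.
\end{equation}
Such an arc has curve-flat index exactly $\alpha$.

Let $G$ be an arc of order $\alpha\geq1$, parametrized by $\gamma_G\in\mathcal A$. Let $J\subset\{1,3,\dots,15\}$ have at least two elements. By the contraction principle, there is a unique $\gamma\in\mathcal A$ with $\gamma=[\gamma_1,\dots,\gamma_{16}]$, where $\gamma_j=\gamma$ for $j\in J$ and $\gamma_j=\gamma_G$ otherwise. Every nondegenerate interval contains one on which $\gamma$ is a rescaled copy of $\gamma_G$, so $\gamma$ is injective. Denote its image by $T=T_J(G)$.

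For a word $w\in J^n$, $n\geq0$, put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$. We call the subarcs $S_w(T)$ the \emph{cells of generation $n$}; they have diameter $8^{-n}$. The subarcs $S_wS_j(G)$ with $j\notin J$ are the \emph{threads}. For each $n$, the arc $T$ is a concatenation of the $|J|^n$ cells of generation $n$ and finitely many threads. For $\sigma\in J^\N$, let $p_\sigma$ be the point of $\bigcap_nS_{\sigma|n}(T)$. The compact set $F=\{p_\sigma\colon\sigma\in J^\N\}$ is the \emph{frame}, and $T$ is the union of $F$ and the countably many threads.

If $\sigma$ and $\tau$ first differ at the $n$-th place, then \eqref{eq:kappa} gives
\begin{equation}\label{eq:frame}
\kappa8^{-n+1}\leq|p_\sigma-p_\tau|\leq8^{-n+1}.
\end{equation}
In particular, $F$ is bi-Lipschitz equivalent to an ultrametric space.

\begin{proposition}\label{prop:T}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*)]
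\item For each $\beta<\alpha$ there is $c_\beta>0$ such that $d_T^\beta(p,q)\geq c_\beta|p-q|$ for all $p,q\in F$.
\item If $|J|<8$, then $d_T^\alpha\equiv0$.
\item If $|J|=8$, then $T^\alpha_{cf}$ is bi-Lipschitz equivalent to $[0,1]$, and $T$ has order $\alpha+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\sigma$ and $\tau$ have a common initial segment $w$ of length $n-1$, and that $\sigma_n<\tau_n$. The thread $S_wS_{\sigma_n+1}(G)$ lies between $p_\sigma$ and $p_\tau$. Applying Lemma \ref{lem:cf}(a) to the retraction onto this thread, we get
\begin{equation}
d_T^\beta(p_\sigma,p_\tau)\geq\kappa^28^{-n}d_G^\beta(0,1).
\end{equation}
Now use \eqref{eq:frame}.

(b) By Lemma \ref{lem:cf}(a), threads have $d_T^\alpha$-diameter zero. Hence $d_T^\alpha\leq|J|^n8^{-n}$ for every $n$.

(c) Let $\mu$ be the probability measure on $F$ giving mass $8^{-n}$ to each cell of generation $n$. Let $u(p)$ be the measure of the subarc from $0$ to $p$. Then $u$ is monotone along $T$, is constant on each thread, and maps the $i$-th cell of generation $n$ onto $[(i-1)8^{-n},i8^{-n}]$.

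Fix $p,q\in T$ and put $\ell=|u(p)-u(q)|$. The subarc between $p$ and $q$ meets at most $8^n\ell+2$ cells of generation $n$. Arguing as in (b) and letting $n\to\infty$, we obtain $d_T^\alpha(p,q)\leq\ell$.

If $\ell>0$, choose $n$ with $3\cdot8^{-n}\leq\ell<24\cdot8^{-n}$. The subarc then contains a cell of generation $n$, so \eqref{eq:turning} gives $8^{-n}\leq\kappa^{-2}|p-q|$. Thus $u$ is $L$-Lipschitz with $L=24\kappa^{-2}$.

We show by induction that $u$ is $L$-Lipschitz for $d_T^\beta$ whenever $\beta\leq\alpha$. Limit steps are immediate. Assume the assertion for some $\beta<\alpha$. By (a) and Lemma \ref{lem:cf}(c), $u$ is curve-flat on $(F,d_T^\beta)$. It is constant on each thread, so by Lemma \ref{lem:cf}(b) it is curve-flat on $(T,d_T^\beta)$. By \eqref{eq:dcf}, the assertion holds for $\beta+1$. Altogether,
\begin{equation}
L^{-1}|u(p)-u(q)|\leq d_T^\alpha(p,q)\leq|u(p)-u(q)|.
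\end{equation}
So $u$ identifies $T^\alpha_{cf}$ with $[0,1]$, and $d_T^\alpha(0,1)>0$. Curve-flat functions on an interval are constant, hence $d_T^{\alpha+1}\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We construct arcs $G_\alpha$ of order $\alpha$ and $\sigma$-finite $\mathcal H^1$-measure by induction. Let $G_1=[0,1]$, and let $G_{\alpha+1}=T_J(G_\alpha)$ with $J=\{1,3,\dots,15\}$. Proposition \ref{prop:T}(c) gives the order. For each $n$ the frame is covered by $8^n$ sets of diameter $8^{-n}$, so it has finite measure and $\sigma$-finiteness is preserved.

Let $\alpha$ be a limit ordinal. Choose nonzero ordinals $\alpha_n<\alpha$ increasing to $\alpha$, and let $\gamma_n\in\mathcal A$ parametrize $G_{\alpha_n}$. There are curves $\eta_n\in\mathcal A$ with
\begin{equation}
\eta_n=[\eta_{n+1},\gamma_n,\dots,\gamma_n]\qquad(n\geq1).
\end{equation}
Indeed, start this recursion from the segment at stage $m$ and let $m\to\infty$; the curves converge because concatenation is a contraction. As before $\eta_1$ is injective, and its image is
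\begin{equation}
G_\alpha=\{0\}\cup\bigcup_{n\geq1}\bigcup_{j=2}^{16}S_1^{n-1}S_j(G_{\alpha_n}).
\end{equation}
It has $\sigma$-finite measure. For each $n$, it is the concatenation of a subarc of diameter $8^{-n}$ and finitely many subarcs of $d^\alpha$-diameter zero. Hence $d_{G_\alpha}^\alpha\equiv0$. If $\beta<\alpha$, choose $n$ with $\alpha_n>\beta$. The retraction onto $S_1^{n-1}S_2(G_{\alpha_n})$ shows that $d_{G_\alpha}^\beta(0,1)>0$.
\end{proof}

\section{Isometric realization of curve-flat quotients}\label{sec:exact}

We encode each point of $M$ by a point of a frame, in a way that oscillates too fast for any curve-fragment to follow. Over each point we place crosses that collapse at stage $\alpha$. Crosses over different points meet when projected to $\R^4$, and this is what removes the distortion.

\begin{proof}[Proof of Theorem \ref{thm:E}]
For $\alpha=0$ take $N=M\times\{0\}$. Assume that $\alpha\geq1$.

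\smallskip\noindent\textbf{Part 1: The space.}
Let $Z=T_{\{1,3\}}(G_\alpha)\subset\R^2$, with frame $F$. Define continuous functions $e_n\colon F\to\{-1,1\}$ by $e_n(p_\sigma)=\sigma_n-2$. By \eqref{eq:frame},
\begin{equation}\label{eq:digits}
|p-q|<\kappa8^{-n}\quad\Longrightarrow\quad e_n(p)=e_n(q).
\end{equation}
Let $D\subset M$ be countable and dense, and let $(g_n)_n$ list each of the functions $d(\cdot,a)$, $a\in D$, infinitely often. The set
\begin{equation}
H=\{(x,p)\in M\times F\colon e_n(p)\sin(9^ng_n(x))\geq0\text{ for all }n\}
\end{equation}
is compact. It projects onto $M$, since every sequence of signs has the form $(e_n(p))_n$. Define $N=N_1\cup N_2$, where
\begin{equation}
N_1=\{(x,p,z)\colon(x,p)\in H,\ z\in Z\},\qquad N_2=\{(x,z,p)\colon(x,p)\in H,\ z\in Z\}.
\end{equation}
This is a compact subset of $M\times Z\times Z$. Let $\rho$ be the $\ell_2$-product metric on $N$, and let $\pi\colon N\to M$ be the first projection, which is onto. We will prove that
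\begin{equation}\label{eq:goal}
\rho^\alpha(a,b)=d(\pi(a),\pi(b))\qquad\text{for all }a,b\in N.
\end{equation}

\smallskip\noindent\textbf{Part 2: The upper bound.}
For $(x,p),(x,p')\in H$, the sets $\{x\}\times\{p\}\times Z$ and $\{x\}\times Z\times\{p'\}$ are isometric copies of $Z$ in $N$, and they meet at $(x,p,p')$. By Proposition \ref{prop:T}(b) and Lemma \ref{lem:cf}(a), they have $\rho^\alpha$-diameter zero. Hence so does every fiber of $\pi$.

Given $x,y\in M$, choose $p,q$ with $(x,p),(y,q)\in H$. The points $(x,p,q)\in N_1$ and $(y,p,q)\in N_2$ are at distance $d(x,y)$. This proves the inequality $\leq$ in \eqref{eq:goal}.

\smallskip\noindent\textbf{Part 3: The lower bound.}
We show by induction on $\beta\leq\alpha$ that $\pi\colon(N,\rho^\beta)\to(M,d)$ is $1$-Lipschitz. Only the successor step needs an argument, so assume this for some $\beta<\alpha$. By \eqref{eq:dcf} and the density of $D$, it suffices to show that $g\circ\pi$ is curve-flat for $\rho^\beta$ whenever $g=d(\cdot,a)$ with $a\in D$. By Lemma \ref{lem:cf}(b) and symmetry, we may work on $N_1$.

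Let $t\mapsto(x(t),p(t),z(t))$ be a Lipschitz map from a compact set $K\subset\R$ into $(N_1,\rho^\beta)$. By the inductive hypothesis, $h(t)=g(x(t))$ is Lipschitz. By Lemma \ref{lem:cf}(a), applied to the second projection $N\to Z$, the map $t\mapsto p(t)$ is Lipschitz for $d_Z^\beta$. By Proposition \ref{prop:T}(a), it is then $L$-Lipschitz for the Euclidean metric, for some $L$.

Suppose that $h'(t_0)=v\neq0$ at a density point $t_0$ of $K$. Put
\begin{equation}
I=[0,2\pi/|v|],\qquad I_n=\{\tau\in I\colon t_0+9^{-n}\tau\in K\}.
\end{equation}
Then $\lambda(I\setminus I_n)\to0$ and, uniformly for $\tau\in I_n$,
\begin{equation}
9^nh(t_0+9^{-n}\tau)=9^nh(t_0)+v\tau+o(1).
\end{equation}
So, for all large $n$, the function $\sin(9^nh(t))$ takes both a strictly positive and a strictly negative value on $t_0+9^{-n}I_n$. For large $n$ we also have $L9^{-n}\lambda(I)<\kappa8^{-n}$, so $e_n(p(t))$ is constant on this set by \eqref{eq:digits}. Choosing such an $n$ with $g_n=g$ contradicts the definition of $H$.

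Thus $h'=0$ almost everywhere on $K$, which completes the induction. This proves \eqref{eq:goal}, so $\pi$ induces an isometry from $N^\alpha_{cf}$ onto $M$.

\smallskip\noindent\textbf{Part 4: The index.}
The third projection maps each fiber of $\pi$ onto $Z$. By Lemma \ref{lem:cf}(a) and Proposition \ref{prop:T}(a), the fibers have positive $\rho^\beta$-diameter for every $\beta<\alpha$. Their $\rho^\alpha$-diameter is zero, so the sequence $(\rho^\beta)_\beta$ does not stabilize before $\alpha$. By \eqref{eq:goal}, $\rho^{\alpha+\xi}(a,b)=d_M^\xi(\pi(a),\pi(b))$ for every ordinal $\xi$. Therefore $\alpha_{cf}(N)=\alpha+\alpha_{cf}(M)$.
\end{proof}

\section{Open problems}

The necessity part of Theorem \ref{thm:C} does not extend verbatim to families that are not hereditary: the family $\{[0,1]\}$ is dominated but not finitely approximable. Call a family \emph{approximable} if it satisfies Definition \ref{def:link} with $\mathcal W$ a finite set of arbitrary compact spaces. The Arzel\`a--Ascoli argument in Lemma \ref{lem:FPC} shows that every dominated family is a countable union of approximable families. We have not been able to decide the converse, since the proof of Proposition \ref{prop:sufficient} uses that the approximating spaces are discrete.

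\begin{question}
Is every approximable family dominated?
\end{question}

We also do not know how many additional dimensions Theorem \ref{thm:E} requires.

\begin{question}
What is the least $k$ such that Theorem \ref{thm:E} holds with $\R^k$ in place of $\R^4$?
\end{question}

\end{document}
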